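\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Cl}{Cl}

\title[Coset geometries and regularity]{Coset geometries and the regularity of Cohen--Macaulay monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantinescu, Kahle and Varbaro asked whether a Cohen--Macaulay ring defined by quadratic monomials has bounded regularity once its resolution is linear for $\ell\geq2$ steps. We show that there is no such bound, for any $\ell$ and over any field. The examples come from thick flag-transitive coset geometries of unbounded rank, for finite $p$-groups whose coordinates are indexed by coloured trees. Without the Cohen--Macaulay condition, we show that the largest regularity in $n$ variables lies between constant multiples of $\log\log\log n$ and $\log\log n$. The previous bounds were an inverse tower function and $\log n$.
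\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Coset geometries turn local conditions on a simplicial complex into conditions on products of subgroups. This has made them a source of examples in incidence geometry \cite{GPP}, in geometric group theory \cite{ABJLMS,JS06} and in the theory of expanders \cite{KO}. In particular, Giudici, Pearce and Praeger \cite{GPP} built thick flag-transitive geometries of every rank by adding one type at a time. They kept control of the process with a chain whose two ends force what happens in its middle. Here we apply geometries of this kind to a problem in commutative algebra. The terminology is explained in Section~\ref{prelim}. We begin with the history of the problem.

\subsection{Linear syzygies and regularity}

Let $S$ be a polynomial ring in $n$ variables over a field $\kk$, and let $\mathfrak a$ be an ideal generated by monomials of degree $2$. The ring $S/\mathfrak a$ has \emph{property $N_\ell$} if its minimal free resolution is linear for $\ell$ steps. Its regularity measures how far the whole resolution is from being linear. For $\ell\geq2$, Dao, Huneke and Schweig \cite{DHS} proved that property $N_\ell$ forces the regularity to be $O(\log n)$. Constantinescu, Kahle and Varbaro then related the subject to hyperbolic Coxeter groups of large dimension \cite{JS03,Osajda}, and obtained the following results.

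\begin{itemize}
\item[(1)] \emph{For each $\ell$, rings with property $N_\ell$ have unbounded regularity} \cite{CKV19}. The number of variables in the examples is bounded only by a tower of exponentials whose height grows with the regularity.
\item[(2)] \emph{A Gorenstein ring with property $N_2$ has regularity at most $4$} \cite{CKV16}.
\item[(3)] \emph{A Cohen--Macaulay ring with property $N_2$ has regularity $O(\log\log n)$} \cite{CKV19}.
\end{itemize}

The Cohen--Macaulay case lies between (1) and (2), and in \cite[Section 1]{CKV19} they asked which of the two it resembles.
\begin{center}\emph{For fixed $\ell\geq2$, is there a bound, independent of $n$, on the regularity of a Cohen--Macaulay monomial ring with property $N_\ell$?}\end{center}
Our first theorem shows that no bound exists.

\begin{theorem}\label{main1}
Let $\ell\geq2$ and $r\geq1$. For every sufficiently large prime $p$ there is a finite $p$-group with a thick flag-transitive geometry of rank $r$ whose complex of flags $\Delta$ has the following property. For every field $\kk$ of characteristic other than $p$, the ring $\kk[\Delta]$ is Cohen--Macaulay, has property $N_\ell$, and has regularity $r$.
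\end{theorem}

The proof is completed in Section~\ref{proof1}. Shellability, the usual combinatorial route to the Cohen--Macaulay property, is not available for these complexes when $\ell,r\geq3$. They have nonzero top homology, and would be contractible if they were simply connected \cite[Theorem 4.1]{JS06}. We use instead a result on fixed spaces of $p$-groups, Proposition~\ref{exact}.

With $p=2$ the same construction gives examples far smaller than those in (1). We also remove the Cohen--Macaulay hypothesis from (3). Let $R_\ell(n)$ be the largest regularity of $S/\mathfrak a$, where $\mathfrak a$ is generated by squarefree quadratic monomials in $n$ variables and $S/\mathfrak a$ has property $N_\ell$. Logarithms have base $2$ unless another base is shown.

\begin{theorem}\label{main2}
For every field and every fixed $\ell\geq2$, as $n\to\infty$,
$$(1-o(1))\,\frac{\log\log\log n}{\log(\ell+2)}\ \leq\ R_\ell(n)\ \leq\ \log_{4/3}\log n+4 .$$
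\end{theorem}

Thus the logarithmic bound of \cite{DHS} is not of the right order. We do not close the remaining gap of one logarithm. Polarisation at most doubles $n$, so the upper bound extends to all quadratic monomial ideals with $2n$ in place of $n$. Theorem~\ref{main2} is proved in Section~\ref{proof2}, where we also draw consequences for Coxeter groups and for Betti numbers of clique complexes.

Two steps have parallels in \cite{GPP}. Flag-transitivity is checked type by type, as in \cite[Lemma 3.4]{GPP}. Short cycles are excluded in Lemma~\ref{chain} by trapping the middle of a chain between its two ends. That argument resembles \cite[Lemma 4.4]{GPP}, with a chain of trees in place of a chain of tuples. The closest earlier constructions are those of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06} and Arzhantseva et al.\ \cite{ABJLMS}, from which we take the use of retractions. Our tree coordinates multiply as in Butcher's group \cite{Butcher}, and the rule for moving a root is a discrete form of the arrow-reversing relation of Sinha and Walter \cite{SW}.

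\section{Preliminaries}\label{prelim}

\subsection{Complexes and their rings}

All complexes are finite. For a complex $\Delta$, the ring $\kk[\Delta]=S/\mathfrak a$ has one variable for each vertex, and $\mathfrak a$ is generated by the squarefree monomials whose supports are not simplices. These generators can be taken quadratic exactly when $\Delta$ is the \emph{clique complex} $\Cl(\Gamma)$ of a graph $\Gamma$. A \emph{hole} in a graph is an induced cycle of length at least $4$.

In terms of graded Betti numbers, $\reg S/\mathfrak a=\max\{j-i\mid\beta_{i,j}\neq0\}$, and property $N_\ell$ says that $\beta_{i,j}=0$ whenever $1\leq i\leq\ell$ and $j\neq i+1$. We use three standard facts.
\begin{itemize}
\item[(F1)] The ring $\kk[\Cl(\Gamma)]$ has property $N_\ell$ if and only if $\Gamma$ has no hole of length at most $\ell+2$ \cite[Theorem 2.1]{EGHP}.
\item[(F2)] The regularity of $\kk[\Delta]$ is the largest $j+1$ such that some induced subcomplex has $\rH_j(\,\cdot\,;\kk)\neq0$. This follows from Hochster's formula \cite[Theorem 5.5.1]{BH}.
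\item[(F3)] The ring $\kk[\Delta]$ is Cohen--Macaulay if and only if the link $L$ of every simplex, including the empty one, has $\rH^j(L;\kk)=0$ for $j<\dim L$. This is Reisner's criterion \cite[Corollary 5.3.9]{BH}.
\end{itemize}

\subsection{Coset geometries}

Let $I=\{1,\dots,r\}$, and let $P$ be a group generated by subgroups $X_a$, $a\in I$. For $J\subseteq I$ put $P_J=\langle X_a\mid a\in J\rangle$. The \emph{elements of type $a$} are the left cosets of $P_{I\setminus\{a\}}$, and two elements are \emph{incident} if they intersect. A \emph{flag} is a set of pairwise incident elements, and a \emph{chamber} is a flag containing all types. The flags form the clique complex $\Delta$ of the incidence graph.

We have a \emph{flag-transitive geometry} for $P$ when every flag is a translate of a subset of the base chamber $\{P_{I\setminus\{a\}}\mid a\in I\}$. Equivalently, the cosets in every flag have a common member. The geometry is \emph{thick} if every flag with $r-1$ elements lies in at least three chambers.

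\section{A construction from trees}\label{trees}

Fix integers $r\geq1$ and $k\geq4$ and a prime $p$.

\subsection{Coordinates}

A \emph{tree} will mean a finite nonempty tree with a colouring $\col$ of its vertices by $I$ in which adjacent vertices have different colours. Subtrees are nonempty and connected. A tree is \emph{admissible} if, for every $s$, each subtree that uses exactly $s$ colours has at most $k^{s-1}$ vertices. Subtrees of admissible trees are admissible.

Let $D$ be the number of isomorphism classes of admissible rooted trees. It does not depend on $p$. There are at most $4^{j-1}r^j$ rooted trees with $j$ vertices, so
\begin{equation}\label{count}
D\leq(4r)^{k^{r-1}}.
\end{equation}

A \emph{word} is a finite sequence $w=e_{a_1}(t_1)\cdots e_{a_n}(t_n)$ with $a_i\in I$ and $t_i\in\F_p$. A map from the vertices of a rooted tree to $\Z$ is \emph{monotone} if it does not decrease along paths towards the root. For a tree $T$ with root $y$, define
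$$\psi_{T,y}(w)=\sum_{\varphi}\ \prod_{u\in T}t_{\varphi(u)}\in\F_p .$$
The sum is over the monotone maps $\varphi\colon T\to\{1,\dots,n\}$ with $a_{\varphi(u)}=\col(u)$ for all $u$. When no root is shown, a subtree of a rooted tree is rooted at its vertex nearest to the root.

\begin{lemma}\label{identities}
Let $T$ be a tree.
\begin{itemize}
\item[(a)] For a root $y$ and words $w_1,\dots,w_m$,
$$\psi_{T,y}(w_1\cdots w_m)=\sum_\sigma\ \prod_{i=1}^m\ \prod_R\psi_R(w_i),$$
where $\sigma$ runs over the monotone maps $T\to\{1,\dots,m\}$, and $R$ over the components of $\sigma^{-1}(i)$.
\item[(b)] If deleting an edge $xy$ leaves components $T_x\ni x$ and $T_y\ni y$, then
$\psi_{T,x}+\psi_{T,y}=\psi_{T_x,x}\,\psi_{T_y,y}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a): Group the maps $\varphi$ by recording, for each vertex $u$, the factor $w_{\sigma(u)}$ in which position $\varphi(u)$ lies. Given $\sigma$, the remaining choices are independent on the different components.

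Part (b): The right side is a sum over maps $\varphi$ on $T$ that are monotone on $T_x$ and on $T_y$. Since $x$ and $y$ have different colours, $\varphi(x)\neq\varphi(y)$. The terms with $\varphi(x)>\varphi(y)$ give $\psi_{T,x}$, and the others give $\psi_{T,y}$.
\end{proof}

\subsection{The construction}

\begin{constr}\label{group}
Call two words equivalent if $\psi_{T,y}$ takes the same value on them for every admissible rooted tree $(T,y)$. By Lemma~\ref{identities}(a), concatenation respects this relation. Let $P$ be the resulting monoid, and let $X_a=\{e_a(t)\mid t\in\F_p\}\subseteq P$. For admissible $T$ we regard $\psi_{T,y}$ as a function on $P$. We write $\psi_a$ for the function given by a single vertex of colour $a$.
\end{constr}

\begin{lemma}\label{basic}
Let $P$ be as in Construction~\ref{group}, and let $J,J'\subseteq I$.
\begin{itemize}
\item[(a)] $P$ is a $p$-group of order at most $p^D$, and each $X_a$ is a subgroup of order $p$.
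\item[(b)] Deleting the letters $e_a(t)$ with $a\notin J$ defines a retraction $\rho_J\colon P\to P_J$.
\item[(c)] An element $g$ lies in $P_J$ if and only if $\psi_{T,y}(g)=0$ for every admissible $(T,y)$ having a colour outside $J$. Hence $P_J\cap P_{J'}=P_{J\cap J'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a): On a word whose letters all have the same index $a$, only $\psi_a$ can be nonzero, and it is the sum of the arguments. So $e_a(0)=1$, $e_a(s)e_a(t)=e_a(s+t)$ and $|X_a|=p$. Thus $P$ is a group, and $|P|\leq p^D$ by definition.

Suppose that $g$ has coordinate zero at all admissible trees with fewer than $j$ vertices. If $T$ is admissible with at most $j$ vertices, then Lemma~\ref{identities}(a) gives $\psi_{T,y}(g^p)=p\,\psi_{T,y}(g)=0$. By induction on $j$, every element has $p$-power order.

Parts (b) and (c): Deleting these letters leaves $\psi_{T,y}$ unchanged if all colours of $T$ lie in $J$, and makes it zero otherwise. So $\rho_J$ is a well-defined retraction, and the condition in (c) says that $\rho_J(g)=g$.
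\end{proof}

The reason for using trees is that the colour of the root can be prescribed. This lets us detect double cosets.

\begin{lemma}\label{detect}
Let $A,B\subseteq I$ and $g\in P$.
\begin{itemize}
\item[(a)] If $\psi_{T,y}(g)=0$ for every admissible $(T,y)$ with $\col(y)\notin B$, then $g\in P_B$.
\item[(b)] If $g\notin P_AP_B$, then there is an admissible $(T,y)$ such that $\col(y)\notin B$, some vertex of $T$ has colour outside $A$, and $\psi_{T,y}(g)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a): Let $T$ be admissible and have a colour outside $B$. We show by induction on $|T|$ that $\psi_{T,x}(g)=0$ for every root $x$. For an edge $xy$, one of $T_x,T_y$ has a colour outside $B$. So $\psi_{T,x}(g)=-\psi_{T,y}(g)$, by induction and Lemma~\ref{identities}(b). We may therefore move the root to a vertex with colour outside $B$, where the value is zero. Now apply Lemma~\ref{basic}(c).

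Part (b): Suppose that there is no such tree, and write $g=g'h$ with $g'=\rho_A(g)$. Let $(T,y)$ be admissible with $\col(y)\notin B$. Then $\psi_{T,y}(g)=\psi_{T,y}(g')$: this is clear if all colours of $T$ lie in $A$, and otherwise both sides are zero. By Lemma~\ref{identities}(a),
$$\psi_{T,y}(g)=\psi_{T,y}(g')+\psi_{T,y}(h)+\cdots,$$
where each omitted term has a factor $\psi_{R,y}(h)$ for a proper subtree $R$ containing $y$. Induction on $|T|$ gives $\psi_{T,y}(h)=0$. Thus $h\in P_B$ by (a), and $g\in P_AP_B$.
\end{proof}

\section{The geometry}\label{geometry}

The next lemma contains the main combinatorial argument.

\begin{lemma}\label{chain}
Let $1\leq m\leq k$ and $J_0,\dots,J_{m+1}\subseteq I$. Suppose that
$$g_i\in P_{J_i}\setminus P_{J_{i-1}}P_{J_{i+1}}\qquad(1\leq i\leq m).$$
Then $g_1\cdots g_m\neq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{detect}(b), for each $i$ there is an admissible tree $T_i$ with vertices $x_i,y_i$, possibly equal, such that
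$$\col(x_i)\notin J_{i-1},\qquad \col(y_i)\notin J_{i+1},\qquad \psi_{T_i,y_i}(g_i)\neq0 .$$
Choose $T_i$ with as few vertices as possible. Since $g_i\in P_{J_i}$, all colours of $T_i$ lie in $J_i$.

Form a tree $T$ from the disjoint union of the $T_i$ by joining $y_i$ to $x_{i+1}$ for $1\leq i<m$. The ends of this edge have different colours, since $\col(y_i)\in J_i$ and $\col(x_{i+1})\notin J_i$. Give $T$ the root $y_m$.

\medskip\noindent\textbf{Claim 1}: \emph{$T$ is admissible.}

Let $R$ be a subtree with $s$ colours that does not lie in a single $T_i$. If $R$ meets $T_i$, then it contains $y_{i-1}$ or $x_{i+1}$, and these have colours outside $J_i$. Hence the subtree $R\cap T_i$ has at most $s-1$ colours, and so at most $k^{s-2}$ vertices. It follows that $|R|\leq mk^{s-2}\leq k^{s-1}$.

\medskip\noindent\textbf{Claim 2}: \emph{$\psi_{T,y_m}(g_1\cdots g_m)=\prod_i\psi_{T_i,y_i}(g_i)$.}

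Consider a nonzero term, indexed by $\sigma$, in Lemma~\ref{identities}(a). Every vertex in $\sigma^{-1}(i)$ has colour in $J_i$. Therefore
\begin{equation}\label{forbid}
\sigma(x_{i+1})\neq i\quad\text{and}\quad\sigma(y_i)\neq i+1\qquad(1\leq i<m).
\end{equation}
Since $\sigma$ is monotone,
$$1\leq\sigma(x_1)\leq\sigma(y_1)\leq\sigma(x_2)\leq\dots\leq\sigma(x_m)\leq\sigma(y_m)\leq m.$$
Working from the left end with \eqref{forbid} gives $\sigma(x_i)\geq i$ for all $i$. Working from the right end gives $\sigma(y_i)\leq i$. So $\sigma$ takes the value $i$ on the whole path from $x_i$ to $y_i$.

Let $R_i$ be the component of $\sigma^{-1}(i)$ containing this path. It contains neither $y_{i-1}$ nor $x_{i+1}$, so it is a subtree of $T_i$ with root $y_i$. It contains $x_i$, and $\psi_{R_i,y_i}(g_i)\neq0$. By minimality $R_i=T_i$. Thus $\sigma$ is the map with value $i$ on $T_i$, and Claim 2 follows.

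\medskip
The product in Claim 2 is nonzero, whereas every coordinate of the identity is zero.
\end{proof}

\begin{lemma}\label{geom}
Let $\Delta$ be the complex of flags determined by $P$ and the subgroups $X_a$ of Construction~\ref{group}.
\begin{itemize}
\item[(a)] We have a flag-transitive geometry of rank $r$. Its flags of type $A$ correspond to the cosets of $P_{I\setminus A}$, and each flag with $r-1$ elements lies in exactly $p$ chambers.
\item[(b)] The incidence graph has no hole of length at most $k$.
\item[(c)] $\rH_{r-1}(\Delta;\kk)\neq0$ for every field $\kk$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a): We add the types of a flag one at a time, as in \cite[Lemma 3.4]{GPP}. Suppose that $c\notin A$ and that $gP_{I\setminus\{c\}}$ is incident with $P_{I\setminus\{a\}}$ for every $a\in A$. It suffices to show that this coset has a representative in $P_{I\setminus A}$.

For $a\in A$, write $g=uv$ with $u\in P_{I\setminus\{a\}}$ and $v\in P_{I\setminus\{c\}}$. Then $\rho_{I\setminus\{a\}}(g)=u\,\rho_{I\setminus\{a\}}(v)$ represents the same coset as $g$. Making this replacement for each $a\in A$ in turn gives the representative $\rho_{I\setminus A}(g)$.

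So the cosets in any flag have a common member. By Lemma~\ref{basic}(c), a flag of type $A$ has intersection a coset of $P_{I\setminus A}$, and this coset determines the flag. In particular, chambers correspond to elements of $P$, and flags with $r-1$ elements to cosets of the $X_a$.

Part (b): Let $v_1,\dots,v_m$ be a hole with $m\leq k$, and read subscripts modulo $m$. Say $v_i$ is a coset of $P_{J_i}$. Choose $h_i\in v_i\cap v_{i+1}$ and put $g_i=h_{i-1}^{-1}h_i$. Then $g_i\in P_{J_i}$ and $g_1\cdots g_m=1$. The cosets $v_{i-1}=h_{i-1}P_{J_{i-1}}$ and $v_{i+1}=h_iP_{J_{i+1}}$ are disjoint, so $g_i\notin P_{J_{i-1}}P_{J_{i+1}}$. This contradicts Lemma~\ref{chain}.

Part (c): Define $f\colon\F_p\to\kk$ by $f(0)=1$, $f(1)=-1$ and $f(t)=0$ otherwise. Orient simplices by the order of their types, and give the chamber $g$ the coefficient $\prod_{a\in I}f(\psi_a(g))$. This chain is nonzero. On a coset of $X_a$, the function $\psi_a$ takes each value once, and the other $\psi_b$ are constant. As $\sum_tf(t)=0$, the chain is a cycle. It has the top dimension, so it is not a boundary.
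\end{proof}

\begin{remark}
Finite groups without short cycles of cosets were constructed by Otto \cite{Otto}, for use in finite model theory. Lemma~\ref{chain} provides such groups that are nilpotent, with the explicit bound on their order given by \eqref{count}.
\end{remark}

\section{Fixed spaces of $p$-groups}\label{fixed}

Let $G$ be a group with subgroups $X_a$, indexed by a finite ordered set $J$, and let $V$ be a $\kk G$-module. For $B\subseteq J$ put $G_B=\langle X_b\mid b\in B\rangle$, and write $V^H$ for the space of vectors fixed by a subgroup $H$. Define
\begin{equation}\label{complex}
C^j=\bigoplus_{A\subseteq J,\ |A|=j}V^{G_{J\setminus A}}\qquad(0\leq j\leq|J|).
\end{equation}
The inclusions $V^{G_{J\setminus A}}\subseteq V^{G_{J\setminus(A\cup\{a\})}}$, with the usual simplicial signs, make this a cochain complex.

\begin{proposition}\label{exact}
For all $D$ and $r$ there is a number $p_0$ with the following property. If $p\geq p_0$ is prime, $G$ is a $p$-group of order at most $p^D$, $|J|\leq r$, and $\kk$ has characteristic other than $p$, then the complex \eqref{complex} has no cohomology in degrees less than $|J|$.
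\end{proposition}

We prove this by decomposing $V$ compatibly with all the fixed spaces. For unitary representations, Dymara and Januszkiewicz \cite{DJ} obtained decompositions of this kind from almost orthogonality. In positive characteristic we have no angles, and use the following lemma instead. It is a form of the Ore condition for monic polynomials over a Noetherian ring; compare \cite{RSS}.

\begin{lemma}\label{ore}
Let $\Lambda$ be a finitely generated nilpotent group, let $\phi\colon\Lambda\to\Z$ be a homomorphism, and let $\gamma_1,\dots,\gamma_s\in\Lambda\setminus\ker\phi$. Then there is an element
$$\xi=1+\sum_{\phi(g)>0}c_g\,g\ \in\ \Z\Lambda$$
which, in any $\Lambda$-module, annihilates every vector fixed by some $\gamma_i$.
\end{lemma}

\begin{proof}
If $s=0$, take $\xi=1$. Otherwise we may rescale $\phi$ and choose $t$ with $\phi(t)=1$. The kernel $\Lambda_0$ of $\phi$ is finitely generated and nilpotent, so $\Z\Lambda_0$ is left Noetherian by Hall's theorem \cite{Hall}.

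The group $\Lambda_0$ has finitely many orbits on each coset space $\Lambda/\langle\gamma_i\rangle$. Hence $M=\bigoplus_i\Z[\Lambda/\langle\gamma_i\rangle]$ is a Noetherian $\Z\Lambda_0$-module. Let $z\in M$ be the tuple of trivial cosets. For some $n\geq1$ we have $t^{-n}z=\sum_{0\leq j<n}a_jt^{-j}z$ with $a_j\in\Z\Lambda_0$. Then $\xi=1-t^n\sum_ja_jt^{-j}$ has the stated form and annihilates $z$. So $\xi$ lies in each left ideal $\Z\Lambda(\gamma_i-1)$.
\end{proof}

Now take an infinite set of primes with a nonprincipal ultrafilter. For each prime $p$ in the set, take a $p$-group $G_p$ of order at most $p^D$, and a module $V_p$ for it over a field of characteristic other than $p$. Let $G$ and $V$ be the ultraproducts. Then $G$ is nilpotent, and $V$ is a $G$-module over the ultraproduct of the fields.

A subgroup $H\leq G$ is \emph{internal} if it is an ultraproduct of subgroups $H_p$. Its \emph{length} is the integer $e\leq D$ such that $|H_p|=p^e$ for almost all $p$. The following facts pass directly from the factors to the ultraproduct.
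\begin{itemize}
\item[(U1)] The space $V^H$ is the ultraproduct of the spaces $V_p^{H_p}$.
\item[(U2)] Conjugates and normalisers of internal subgroups are internal. A proper inclusion of internal subgroups strictly increases length.
\item[(U3)] A proper internal subgroup of $G$ lies in a proper internal normal subgroup $N$ such that $G/N$ is torsion-free abelian. Indeed $G/N$ can be taken to be an ultraproduct of the groups $\Z/p\Z$.
\item[(U4)] If $H$ is internal and normal in $G$, then averaging over the $H_p$ gives a $G$-equivariant projection $\pi_H\colon V\to V^H$. Moreover $HK$ is internal whenever $K$ is.
\end{itemize}
For internal $H$, let $V^{>H}$ be the sum of the spaces $V^K$ over all internal $K$ with $H<K\leq G$.

\begin{lemma}\label{independent}
Let $\mathcal S$ be a finite set of internal subgroups of $G$, and suppose that $\sum_{K\in\mathcal S}v_K=0$ with $v_K\in V^K$. If $H\in\mathcal S$ has the least length, then $v_H\in V^{>H}$.
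\end{lemma}

\begin{proof}
We use induction on the length of $G$. Suppose that the conclusion fails, and let $e$ be the least length. Any term $v_K\in V^{>K}$ with $K$ of length $e$ can be replaced by terms belonging to subgroups of greater length. So we may assume that
\begin{equation}\label{essential}
v_K\notin V^{>K}\quad\text{for every $K\in\mathcal S$ of length $e$},
\end{equation}
and that there is such a subgroup $H\in\mathcal S$.

Suppose first that $H$ is normal in $G$. For $K\in\mathcal S\setminus\{H\}$ we have $HK>H$ and $\pi_H(v_K)\in V^{HK}$. Applying $\pi_H$ to the relation gives $v_H\in V^{>H}$, contrary to \eqref{essential}. This case includes the start of the induction.

Suppose next that $H$ is not normal, and choose $N\geq N_G(H)$ as in (U3). For each $K\in\mathcal S$ not contained in $N$, choose $\gamma_K\in K\setminus N$. For each $K\in\mathcal S$ conjugate to $H$, choose $\alpha_K$ with $K=\alpha_KH\alpha_K^{-1}$. Let $\Lambda$ be generated by all these elements. Its image in $G/N$ is free abelian. So there is a homomorphism $\phi\colon\Lambda\to\Z$ that vanishes on $\Lambda\cap N$ and on none of the $\gamma_K$.

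Among the conjugates of $H$ in $\mathcal S$, choose $L$ with $\phi(\alpha_L)$ least. Then $L\leq N$. We claim that
\begin{equation}\label{extreme}
gKg^{-1}\neq L\quad\text{whenever $K\in\mathcal S$, $g\in\Lambda$ and $\phi(g)>0$.}
\end{equation}
Otherwise $K$ is conjugate to $H$, and $\alpha_L^{-1}g\alpha_K\in\Lambda\cap N_G(H)\leq\ker\phi$. This gives $\phi(\alpha_K)<\phi(\alpha_L)$, against the choice of $L$.

Take $\xi$ from Lemma~\ref{ore} for the elements $\gamma_K$, and apply it to the relation. The terms with $K\not\leq N$ disappear, leaving
$$\sum_{K\in\mathcal S,\ K\leq N}\Bigl(v_K+\sum_{\phi(g)>0}c_g\,gv_K\Bigr)=0 .$$
Here $gv_K$ is fixed by $gKg^{-1}$, which is an internal subgroup of $N$ of length at least $e$. Collect the terms by subgroup. By \eqref{extreme}, the term belonging to $L$ is exactly $v_L$. The induction hypothesis for $N$ now gives $v_L\in V^{>L}$, contrary to \eqref{essential}.
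\end{proof}

\begin{proof}[Proof of Proposition~\ref{exact}]
Suppose that there are counterexamples for infinitely many primes. We may assume that they have the same set $J$ and the same degree $j<|J|$ of nonzero cohomology. Form ultraproducts as above, letting $X_a$ and $G_B$ denote the ultraproducts of the corresponding subgroups. By (U1), the resulting complex \eqref{complex} has nonzero cohomology in degree $j$.

For each internal $K$, choose a complement $V_{(K)}$ to $V^{>K}$ in $V^K$. Downward induction on length shows that $V^H=\sum_{K\geq H}V_{(K)}$ for every internal $H$. By Lemma~\ref{independent}, the sum of all the spaces $V_{(K)}$ is direct.

Put $B_K=\{b\in J\mid X_b\leq K\}$. As $K$ is internal, $G_B\leq K$ if and only if $B\subseteq B_K$. So \eqref{complex} is a direct sum of complexes, one for each $K$. The summand for $K$ has one copy of $V_{(K)}$ for each $A$ with $J\setminus B_K\subseteq A\subseteq J$.

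If $B_K\neq\emptyset$, this summand is a shift of the augmented cochain complex of the simplex on $B_K$ with coefficients in $V_{(K)}$, and is exact. If $B_K=\emptyset$, it is concentrated in degree $|J|$. Hence there is no cohomology in degree $j$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

Put $k=\ell+2$. Since $D$ does not depend on $p$, we may take any prime $p\geq\max\{3,p_0\}$, where $p_0$ is given by Proposition~\ref{exact}. Let $P$ be as in Construction~\ref{group}, let $\Delta$ be its complex of flags, and let $\kk$ have characteristic other than $p$.

By Lemma~\ref{geom}(a), the geometry is thick and flag-transitive, and $\dim\Delta=r-1$. Lemma~\ref{geom}(b) and (F1) give property $N_\ell$. Lemma~\ref{geom}(c) and (F2) give $\reg\kk[\Delta]=r$.

It remains to verify (F3). By flag-transitivity, it is enough to consider the link $L$ of the flag $\{P_{I\setminus\{a\}}\mid a\notin J\}$, for $J\subseteq I$. By Lemma~\ref{geom}(a), the simplices of $L$ of type $A\subseteq J$ correspond to the cosets of $P_{J\setminus A}$ in $P_J$. In particular $\dim L=|J|-1$.

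Let $V$ be the space of functions $P_J\to\kk$, with $P_J$ acting by right translation. Then $V^{P_{J\setminus A}}$ is the space of functions on these cosets. So the complex \eqref{complex} for $G=P_J$ is the augmented cochain complex of $L$, with degrees raised by one. Proposition~\ref{exact} gives $\rH^j(L;\kk)=0$ for $j<|J|-1$. Thus $\kk[\Delta]$ is Cohen--Macaulay. \qed

\section{Proof of Theorem~\ref{main2}}\label{proof2}

\subsection{The lower bound}

Take $k=\ell+2$ and $p=2$ in Construction~\ref{group}. By Lemma~\ref{geom}, (F1) and (F2), the ring $\kk[\Delta]$ has property $N_\ell$ and regularity $r$ over every field. The functions $\psi_a$ show that $|P_{I\setminus\{a\}}|\geq2^{r-1}\geq r$. So by \eqref{count}, the number of vertices of $\Delta$ is at most
$$|P|\leq2^{(4r)^{k^{r-1}}}.$$

Given a large $n$, choose the greatest $r$ for which this bound is at most $n$. Adding unused variables does not change the Betti numbers, so $R_\ell(n)\geq r$. The choice of $r$ gives $\log\log\log n<r\log k+\log\log(4r+4)$, and the lower bound follows.

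\subsection{The upper bound}

Throughout this subsection $\Gamma$ is a graph with no hole of length $4$. Write $N(v)$ for the set of neighbours of a vertex $v$, and $\Gamma_v$ for the graph induced on it. Then $\Cl(\Gamma_v)$ is the link of $v$.

Let $\mu(\Gamma)$ be the number of maximal cliques, with $\mu=1$ for the empty graph. It does not increase on passing to an induced subgraph, and $\mu(\Gamma_v)$ is the number of maximal cliques of $\Gamma$ containing $v$. Part (a) of the next lemma is due to Farber \cite{Farber}.

\begin{lemma}\label{links}
Suppose that $\Gamma$ has $n\geq1$ vertices.
\begin{itemize}
\item[(a)] $\mu(\Gamma)\leq n^2$.
\item[(b)] If $F$ is a clique and every vertex outside $F$ has a neighbour in $F$, then $\Cl(\Gamma)$ is contractible.
\item[(c)] There is a vertex $v$ such that $\Cl(\Gamma_v)$ is contractible or $\mu(\Gamma_v)\leq\mu(\Gamma)/\sqrt n$.
\end{itemize}
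\end{lemma}

\begin{proof}
Part (a): Fix a vertex $v$. At most $\mu(\Gamma-v)$ maximal cliques $F$ have $F\setminus\{v\}$ maximal in $\Gamma-v$. Any other maximal clique $F$ contains $v$, and $F\setminus\{v\}\subseteq N(w)$ for some $w\neq v$ not adjacent to $v$. Since $N(v)\cap N(w)$ is a clique, $F=\{v\}\cup(N(v)\cap N(w))$. Hence $\mu(\Gamma)\leq\mu(\Gamma-v)+n-1$, and so $\mu(\Gamma)\leq1+\binom n2$.

Part (b): If $w,w'\notin F$ are adjacent, then $N(w)\cap F$ and $N(w')\cap F$ are nested, since otherwise there is a hole of length $4$. Choose $w\notin F$ with $|N(w)\cap F|$ least, and choose $u\in N(w)\cap F$. Then $u$ is adjacent to all other neighbours of $w$. So the link of $w$ is a cone, and deleting $w$ preserves the homotopy type. Repeating this leaves the simplex on $F$.

Part (c): Suppose that no link is contractible, and let $F$ be a clique of the largest size $\omega$. We first find an independent set of size $\omega$. This is trivial if $\omega=1$. Otherwise, for each $v\in F$, apply (b) to $\Gamma_v$ and its clique $F\setminus\{v\}$. We obtain a neighbour $w_v\notin F$ of $v$ that has no neighbour in $F\setminus\{v\}$. The vertices $w_v$ are distinct. No two are adjacent, since otherwise $v,v',w_{v'},w_v$ would be a hole.

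A clique contains at most one vertex of an independent set, so some vertex $v$ has $\mu(\Gamma_v)\leq\mu(\Gamma)/\omega$. Also $\sum_v\mu(\Gamma_v)\leq\omega\mu(\Gamma)$, so some vertex $v$ has $\mu(\Gamma_v)\leq\omega\mu(\Gamma)/n$. One of these two bounds is at most $\mu(\Gamma)/\sqrt n$.
\end{proof}

\begin{lemma}\label{growth}
If $\rH_j(\Cl(\Gamma);\kk)\neq0$ for some $j\geq0$, then $\log\mu(\Gamma)\geq(4/3)^j$.
\end{lemma}

\begin{proof}
For $j=0$ the graph is disconnected, so $\mu(\Gamma)\geq2$. Let $j\geq1$. We may replace $\Gamma$ by a minimal induced subgraph with nonzero homology in degree $j$. The exact sequence
\begin{equation}\label{les}
\rH_j(\Cl(\Gamma-v))\longrightarrow\rH_j(\Cl(\Gamma))\longrightarrow\rH_{j-1}(\Cl(\Gamma_v))
\end{equation}
then shows that every link has nonzero homology in degree $j-1$. By parts (a) and (c) of Lemma~\ref{links}, some vertex $v$ has $\mu(\Gamma_v)\leq\mu(\Gamma)^{3/4}$. The result follows by induction on $j$.
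\end{proof}

Suppose now that $\kk[\Cl(\Gamma)]$ has $n\geq2$ variables, property $N_2$ and regularity $j+1\geq1$. By (F1), (F2) and Lemmas~\ref{links}(a) and~\ref{growth}, we have $(4/3)^j\leq2\log n$. Since $\log_{4/3}2<3$, this gives $j+1\leq\log_{4/3}\log n+4$. Property $N_\ell$ implies property $N_2$, so Theorem~\ref{main2} is proved. \qed

\subsection{Two consequences}

The right-angled Coxeter group with commutation graph $\Gamma$ is hyperbolic if and only if $\Gamma$ has no hole of length $4$. Its virtual cohomological dimension is the maximum of $\reg\kk[\Cl(\Gamma)]$ over all fields $\kk$; see \cite{CKV19} for both facts. Theorem~\ref{main2} with $\ell=2$ therefore gives the following.

\begin{corollary}
The largest virtual cohomological dimension of a hyperbolic right-angled Coxeter group on $n$ generators lies between $(\frac12-o(1))\log\log\log n$ and $\log_{4/3}\log n+4$.
\end{corollary}

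Let $b(\Gamma)$ be the sum of the reduced Betti numbers of $\Cl(\Gamma)$ over $\kk$. For graphs with no hole of length $4$, Adiprasito, Nevo and Tyomkyn \cite{ANT} proved a superpolynomial upper bound on $b(\Gamma)$. Lemma~\ref{links} gives a polynomial one.

\begin{corollary}
If $\Gamma$ has $n\geq1$ vertices and no hole of length $4$, then $b(\Gamma)\leq\mu(\Gamma)^4\leq n^8$.
\end{corollary}

\begin{proof}
We prove the first inequality by induction on the number of vertices. It holds for the empty graph. Otherwise, delete vertices one at a time, chosen by Lemma~\ref{links}(c), until one remains. By \eqref{les}, each deletion lowers $b$ by at most the value of $b$ on the link. For the deletion from a graph with $i$ vertices, this value is at most $\mu(\Gamma)^4/i^2$ by induction. Finally, a single vertex has $b=0$, and $\sum_{i\geq2}i^{-2}<1$.
\end{proof}

\section{Remaining questions}

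Our proof of Proposition~\ref{exact} gives no value for $p_0$. So the explicit bound on the number of variables in Section~\ref{proof2} applies to the examples with $p=2$, and not to the Cohen--Macaulay examples of Theorem~\ref{main1}. The latter cover any given field, but each of them leaves out one characteristic.

\begin{question}
Can one complex be chosen in Theorem~\ref{main1} that works over all fields at once, if the geometry is not required to come from a $p$-group?
\end{question}

\begin{question}
Does $R_\ell(n)$ have order $\log\log n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ANT}
K.~Adiprasito, E.~Nevo and M.~Tyomkyn.
On Betti numbers of flag complexes with forbidden induced subgraphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 168, 2020.

\bibitem{ABJLMS}
G.~Arzhantseva, M.~R. Bridson, T.~Januszkiewicz, I.~J. Leary, A.~Minasyan and J.~\'Swi\k{a}tkowski.
Infinite groups with fixed point properties.
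\emph{Geom. Topol.}, 13:1229--1263, 2009.

\bibitem{BH}
W.~Bruns and J.~Herzog.
\emph{Cohen--Macaulay rings}. Revised edition, Cambridge University Press, 1998.

\bibitem{Butcher}
J.~C. Butcher.
An algebraic theory of integration methods.
\emph{Math. Comp.}, 26:79--106, 1972.

\bibitem{CKV16}
A.~Constantinescu, T.~Kahle and M.~Varbaro.
Linear syzygies, flag complexes, and regularity.
\emph{Collect. Math.}, 67:357--362, 2016.

\bibitem{CKV19}
A.~Constantinescu, T.~Kahle and M.~Varbaro.
Linear syzygies, hyperbolic Coxeter groups and regularity.
\emph{Compos. Math.}, 155:1076--1097, 2019.

\bibitem{DHS}
H.~Dao, C.~Huneke and J.~Schweig.
Bounds on the regularity and projective dimension of ideals associated to graphs.
\emph{J. Algebraic Combin.}, 38:37--55, 2013.

\bibitem{DJ}
J.~Dymara and T.~Januszkiewicz.
Cohomology of buildings and their automorphism groups.
\emph{Invent. Math.}, 150:579--627, 2002.

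\bibitem{EGHP}
D.~Eisenbud, M.~Green, K.~Hulek and S.~Popescu.
Restricting linear syzygies: algebra and geometry.
\emph{Compos. Math.}, 141:1460--1478, 2005.

\bibitem{Farber}
M.~Farber.
On diameters and radii of bridged graphs.
\emph{Discrete Math.}, 73:249--260, 1989.

\bibitem{GPP}
M.~Giudici, G.~Pearce and C.~E. Praeger.
Basic coset geometries.
arXiv preprint, October 2010.

\bibitem{Hall}
P.~Hall.
Finiteness conditions for soluble groups.
\emph{Proc. London Math. Soc. (3)}, 4:419--436, 1954.

\bibitem{JS03}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Hyperbolic Coxeter groups of large dimension.
\emph{Comment. Math. Helv.}, 78:555--583, 2003.

\bibitem{JS06}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Simplicial nonpositive curvature.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 104:1--85, 2006.

\bibitem{KO}
T.~Kaufman and I.~Oppenheim.
High dimensional expanders and coset geometries.
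arXiv:1710.05304.

\bibitem{Osajda}
D.~Osajda.
A construction of hyperbolic Coxeter groups.
\emph{Comment. Math. Helv.}, 88:353--367, 2013.

\bibitem{Otto}
M.~Otto.
Highly acyclic groups, hypergraph covers, and the guarded fragment.
\emph{J. ACM}, 59(1), 2012.

\bibitem{RSS}
R.~Resco, L.~W. Small and J.~T. Stafford.
Krull and global dimensions of semiprime Noetherian PI-rings.
\emph{Trans. Amer. Math. Soc.}, 274:285--295, 1982.

\bibitem{SW}
D.~Sinha and B.~Walter.
Lie coalgebras and rational homotopy theory, I: graph coalgebras.
\emph{Homology Homotopy Appl.}, 13(2):263--292, 2011.

\end{thebibliography}

\end{document}
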